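\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,lmodern}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}_{\Dc}}
\newcommand{\Np}{\mathcal{N}^{\mathrm{prox}}_{\Dc}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the invariance criterion for jump-diffusions with non-Lipschitz coefficients}
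\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Abi Jaber's first order criterion for the stochastic invariance of a closed subset of $\R^d$ under a jump-diffusion. The conditions are read off the positive maximum principle, using an exponential change of test function and one expansion of the flow of an ordinary differential equation. The covariance matrix only has to be $\Cc^1$. The criterion must be stated with proximal normals. For the larger cone used in the original statement, we show that the conditions are sufficient but in general not necessary. They are necessary when the jumps are absent, or have finite variation and a continuous mean.

\medskip
\noindent\textit{Keywords:} Stochastic invariance, jump-diffusion, positive maximum principle, proximal normal.

\medskip
\noindent\textit{MSC Classification:} 60H10, 60J76, 93E03.
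\end{abstract}

\section{Introduction}

Let $W$ be a $d$-dimensional Brownian motion and $\mu$ a Poisson random measure on $\R_+\times\R^d$ with compensator $dt\otimes F(dz)$, where $F$ is $\sigma$-finite. We study the equation
\begin{equation}\label{sde}
dX_t=b(X_t)dt+\sigma(X_t)dW_t+\int\rho(X_{t-},z)\big(\mu(dt,dz)-F(dz)dt\big),\quad X_0=x.
\end{equation}
Solutions are càdlàg and weak, so the filtered probability space and the pair $(W,\mu)$ are part of the solution.

The coefficients $b:\R^d\to\R^d$, $\sigma:\R^d\to\M^d$ and $\rho:\R^d\times\R^d\to\R^d$ are measurable, $\M^d$ being the set of $d\times d$ matrices. As in \cite{aj}, we require that
\begin{equation}\label{HC}\tag{$H_{\Cc}$}
b,\ \sigma\text{ and }\int\rho(\cdot,z)^\top H(\rho(\cdot,z))\rho(\cdot,z)F(dz)\text{ are continuous}
\end{equation}
for every bounded continuous $H:\R^d\to\M^d$, and that, for some $q,L>0$ and all $x\in\R^d$,
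\begin{align}
\int_{\{\|\rho(x,z)\|>1\}}\|\rho(x,z)\|^q\ln\|\rho(x,z)\|F(dz)&\le L(1+\|x\|^q),\label{H0}\tag{$H_0$}\\
\|b(x)\|^2+\|\sigma\sigma^\top(x)\|+\int\|\rho(x,z)\|^2F(dz)&\le L(1+\|x\|^2).\label{H1}\tag{$H_1$}
\end{align}
Given a closed set $\Dc\subset\R^d$, the problem is to decide from the coefficients whether \eqref{sde} has a $\Dc$-valued solution from every starting point in $\Dc$. The only smoothness we use is that
\begin{equation}\label{H2}\tag{$H_2$}
\sigma\sigma^\top\text{ agrees on }\Dc\text{ with a }\Cc^1\text{ map }C\text{ from }\R^d\text{ to the symmetric matrices}.
\end{equation}
In \cite{aj}, the derivative of $C$ is also assumed to be locally Lipschitz.

For diffusions, a second order criterion is given in \cite{bj}, and a first order criterion for smooth $\sigma$ in \cite{df,bqrt}. For manifolds and jumps, see \cite{ftt}. Abi Jaber, Bouchard and Illand \cite{abi} moved the smoothness assumption from $\sigma$ to $C$, and Abi Jaber \cite[Theorem 2.2]{aj} added jumps. The hard part in \cite{aj} is necessity. Its proof makes the positive eigenvalues of $C$ distinct, diagonalizes $C$ smoothly, changes the probability measure as in \cite{sv}, and conditions on part of the Brownian motion. It then uses an It\^o formula for $\Cc^{1,1}$ functions and the small time behavior of double stochastic integrals. Recently, Abi Jaber and Tappe \cite{at} treated diffusions without jumps in Hilbert spaces. They show that invariance, the first order conditions at proximal normals and the positive maximum principle are equivalent. There too, the first order conditions are extracted from the process.

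We derive the conditions from the positive maximum principle instead, by a deterministic argument that needs none of the steps just listed. Necessity then uses probability only through Dynkin's formula. For sufficiency we keep the route of \cite{abi,aj,sv} and give all the details. It rests on two general theorems about martingale problems, which are stated in the Appendix.

The statement of \cite[Theorem 2.2]{aj} needs one correction. It is printed for the first order normal cone, whereas its proof works with proximal normals and refers to \cite{abi} for the passage from one cone to the other. With jumps this passage fails, and \emph{the necessity half of the printed statement is false} (Example \ref{ex}). We therefore prove the equivalence for proximal normals, in Theorem \ref{main}. This contains the printed sufficiency half. It also contains the whole printed statement whenever the two cones agree, for instance if $\Dc$ is convex. Proposition \ref{frechet} recovers the printed statement on every closed set under an extra assumption on the jumps, which includes the diffusion case of \cite{abi}.

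We write $\Cc^2_c$ for the compactly supported $\Cc^2$ functions on $\R^d$, and $\Cc_0(E)$ for the continuous functions on $E$ that vanish at infinity. The gradient and the Hessian of $\phi$ are $\nabla\phi$ and $D^2\phi$. For a matrix $A$, we denote by $A^j$ its $j$-th column and by $A^+$ its Moore--Penrose pseudoinverse.

Section \ref{sec:main} states and proves the criterion. Section \ref{sec:cone} deals with the first order normal cone. The Appendix contains two standard lemmas on the generator.

\section{The invariance criterion for SDEs}\label{sec:main}

\begin{definition}[Stochastic invariance]
We call $\Dc$ stochastically invariant for \eqref{sde} if every $x\in\Dc$ is the starting point of a weak solution whose paths almost surely never leave $\Dc$.
\end{definition}

The generator of \eqref{sde} acts on $\phi\in\Cc^2_c$ by
\[
\Lc\phi=\langle\nabla\phi,b\rangle+\frac12\Tr(\sigma\sigma^\top D^2\phi)+\int\big(\phi(\cdot+\rho(\cdot,z))-\phi-\langle\nabla\phi,\rho(\cdot,z)\rangle\big)F(dz).
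\]
The integral converges absolutely by Taylor's formula and \eqref{H1}. We say that $\Lc$ satisfies the \emph{positive maximum principle} on $\Dc$ if $\Lc\phi(x)\le0$ whenever $\phi\in\Cc^2_c$, $x\in\Dc$ and $\phi(x)=\max_\Dc\phi\ge0$.

The proximal normal cone at $x\in\Dc$ is
\[
\Np(x):=\big\{u\in\R^d:\ \text{for some }\kappa\ge0,\ \langle u,y-x\rangle\le\kappa\|y-x\|^2\text{ for all }y\in\Dc\big\}.
\]
If a $\Cc^2$ function $\phi$ attains its maximum over $\Dc$ at $x$, then $\nabla\phi(x)\in\Np(x)$. This follows from Taylor's formula for $y$ near $x$, and from the Cauchy--Schwarz inequality for the other $y$. In particular, $y-p\in\Np(p)$ if $p$ is a point of $\Dc$ nearest to $y$.

\begin{theorem}\label{main}
Let $\Dc\subset\R^d$ be closed, and assume \eqref{HC}, \eqref{H0}, \eqref{H1} and \eqref{H2}. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\Dc$ is stochastically invariant for \eqref{sde}.
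\item $\Lc$ satisfies the positive maximum principle on $\Dc$.
\item For all $x\in\Dc$ and $u\in\Np(x)$,
\begin{subequations}\label{cond}
\begin{align}
&x+\rho(x,z)\in\Dc\quad\text{for $F$-almost all }z,\label{ca}\\
&\int|\langle u,\rho(x,z)\rangle|F(dz)<\infty,\label{cb}\\
&C(x)u=0,\label{cc}\\
&\langle u,b(x)\rangle-\int\langle u,\rho(x,z)\rangle F(dz)-\frac12\Big\langle u,\sum_{j=1}^dDC^j(x)(CC^+)^j(x)\Big\rangle\le0,\label{cd}
\end{align}
\end{subequations}
where $DC^j$ is the Jacobian of $C^j$.
\end{enumerate}
\end{theorem}

We first interpret the last term of \eqref{cd}. Let $M=M(x,u)$ be the Jacobian at $x$ of $y\mapsto C(y)u$. Since $C$ is symmetric, the $j$-th row of $M$ is $u^\top DC^j(x)$. The matrix $P=C(x)C(x)^+$ is the orthogonal projection onto the range of $C(x)$. Let $e_1,\dots,e_r$ be an orthonormal basis of this range with $C(x)e_i=\lambda_ie_i$ and $\lambda_i>0$. Then
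\begin{equation}\label{gamma}
\Gamma(x,u):=\Big\langle u,\sum_{j=1}^dDC^j(x)(CC^+)^j(x)\Big\rangle=\Tr(MP)=\sum_{i=1}^r\langle e_i,Me_i\rangle.
\end{equation}
Lemma \ref{curv} shows that, under \eqref{cc}, $-\Gamma(x,u)$ is the supremum of $\Tr(C(x)D^2\phi(x))$ over the test functions with gradient $u$ at $x$ that are maximal on $\Dc$ at $x$. So $\Gamma$ measures the curvature of $\Dc$ in the directions of the diffusion.

The proof of the theorem has two ideas. First, replacing a test function $\phi$ by $(e^{n\phi}-1)/n$ and letting $n\to\infty$ gives \eqref{cb} and \eqref{cc} at once, and removes the nonlocal part of $\Lc$. Such changes of unknown are classical in the study of maximum principles. Second, \eqref{cc} allows us to slide points of $\Dc$ along the vector fields $C(\cdot)e$. Sliding away from $x$ bounds the above supremum, as in the proof of \cite[Proposition 4.1]{abi}; see also \cite{df}. Sliding back towards $x$ produces test functions that approach the bound. This last step replaces the stochastic analysis of \cite{abi,aj}.

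Both motions are described by the next lemma. The first half of its proof is the classical argument of Bony \cite{bony} and Brezis \cite{brezis}.

\begin{lemma}\label{flow}
Assume \eqref{H2}, and that \eqref{cc} holds at every point of $\Dc$ for every proximal normal. Suppose that $0\in\Dc$, let $u\in\Np(0)$ and set $M=M(0,u)$. For $h\in\Dc$ and $e\in\R^d$ with $\eps:=\|h\|+\|e\|$ small, there is a point $\Phi(h,e)\in\Dc$ such that, as $\eps\to0$,
\begin{align}
\Phi(h,e)&=h+C(0)e+O(\eps^2),\label{exp1}\\
\langle u,\Phi(h,e)\rangle&=\langle u,h\rangle+\big\langle e,M\big(h+\tfrac12C(0)e\big)\big\rangle+o(\eps^2).\label{exp2}
\end{align}
\end{lemma}

\begin{proof}
On the closed unit ball, $C$ is bounded by some $K$ and $K$-Lipschitz. For small $\eps$, the solution of $\dot y_s=C(y_s)e$, $y_0=h$, exists on $[0,1]$ and satisfies $\|y_s\|\le\|h\|+K\|e\|\le1/2$. Set $\Phi(h,e):=y_1$.

The function $f(s):=\operatorname{dist}(y_s,\Dc)^2$ is Lipschitz. Let $s\in(0,1)$ be a point of differentiability and $p$ a point of $\Dc$ nearest to $y_s$. Then $\|p\|\le1$ because $0\in\Dc$, and $C(p)(y_s-p)=0$ by \eqref{cc}. Since $f(t)\le\|y_t-p\|^2$ with equality at $t=s$,
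\[
f'(s)=2\langle y_s-p,C(y_s)e\rangle=2\big\langle y_s-p,(C(y_s)-C(p))e\big\rangle\le2K\|e\|f(s).
\]
As $f(0)=0$, Gr\"onwall's lemma gives $y_1\in\Dc$.

Next, $C(y_s)=C(0)+O(\eps)$, so $y_s=h+sC(0)e+O(\eps^2)$ uniformly in $s$. This gives \eqref{exp1}. Finally, $C(0)u=0$ implies $C(y)u=My+o(\|y\|)$. Inserting these two expansions in
\[
\langle u,y_1-h\rangle=\int_0^1\langle e,C(y_s)u\rangle ds
\]
gives \eqref{exp2}.
\end{proof}

\begin{lemma}\label{curv}
Assume \eqref{H2}, and that \eqref{cc} holds at every point of $\Dc$ for every proximal normal. Let $x\in\Dc$ and $u\in\Np(x)$, and use the notation of \eqref{gamma}.
\begin{enumerate}[\rm(1)]
\item If $\phi$ is $\Cc^2$, $\phi(x)=\max_\Dc\phi$ and $\nabla\phi(x)=u$, then
\begin{equation}\label{direction}
\langle e_i,Me_i\rangle+\lambda_i\langle e_i,D^2\phi(x)e_i\rangle\le0,\quad i\le r.
\end{equation}
Consequently, $\Tr(C(x)D^2\phi(x))\le-\Gamma(x,u)$.
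\item For every $\delta>0$ there is $\phi\in\Cc^2_c$ with $\phi(x)=\max_\Dc\phi=0$, $\nabla\phi(x)=u$ and
\[
\Tr(C(x)D^2\phi(x))=-\Gamma(x,u)-2\delta\Tr C(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By translation we may take $x=0$.

(1) Taylor's formula and Lemma \ref{flow} give, as $t\to0$,
\[
0\ge\phi(\Phi(0,te_i))-\phi(0)=\frac{\lambda_it^2}{2}\Big(\langle e_i,Me_i\rangle+\lambda_i\langle e_i,D^2\phi(0)e_i\rangle\Big)+o(t^2).
\]
This proves \eqref{direction}. Summing over $i$ gives the trace inequality.

(2) Let $\kappa$ be as in the definition of $\Np(0)$. For small $h\in\Dc$, take $e=-C(0)^+h$, so that $C(0)e=-Ph$. Since $\Phi(h,e)\in\Dc$, we have $\langle u,\Phi(h,e)\rangle\le\kappa\|\Phi(h,e)\|^2$. By \eqref{exp1} and \eqref{exp2}, this reads
\[
\langle u,h\rangle\le Q(h)+o(\|h\|^2),\quad\text{where}\quad Q(h):=\big\langle C(0)^+h,M\big(h-\tfrac12Ph\big)\big\rangle+\kappa\|h-Ph\|^2.
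\]
Hence $\langle u,h\rangle-Q(h)-\delta\|h\|^2\le0$ for all $h\in\Dc$ in a neighborhood of $0$. Let $\phi$ be this polynomial times a smooth nonnegative cutoff that equals $1$ near $0$ and has compact support in that neighborhood. The quadratic form $Q$ satisfies $Q(e_i)=\langle e_i,Me_i\rangle/(2\lambda_i)$. Therefore
\[
\Tr(C(0)D^2\phi(0))=-2\sum_{i=1}^r\lambda_i\big(Q(e_i)+\delta\big)=-\Gamma(0,u)-2\delta\Tr C(0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x\in\Dc$, $\phi\in\Cc^2_c$ and $u=\nabla\phi(x)$. Since the integral in $\Lc\phi(x)$ converges absolutely, \eqref{cb} holds if and only if $\phi(x+\rho(x,\cdot))-\phi(x)$ is $F$-integrable. In that case
\begin{equation}\label{split}
\begin{split}
\Lc\phi(x)={}&\langle u,b(x)\rangle-\int\langle u,\rho(x,z)\rangle F(dz)+\frac12\Tr(C(x)D^2\phi(x))\\
&+\int\big(\phi(x+\rho(x,z))-\phi(x)\big)F(dz).
\end{split}
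\end{equation}

\noindent\textbf{Part a.} We show that (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii).

Step 1. Assume (i). Let $\phi\in\Cc^2_c$ attain its maximum over $\Dc$ at $x$, and let $X$ be a $\Dc$-valued solution starting at $x$. By Lemma \ref{cont}, $\Lc\phi$ is bounded and continuous. By It\^o's formula, $\phi(X_t)-\int_0^t\Lc\phi(X_s)ds$ is a local martingale. It is bounded on bounded time intervals, so it is a martingale. Since $X$ is right-continuous,
\[
0\ge\frac{\E[\phi(X_t)]-\phi(x)}{t}=\frac1t\,\E\int_0^t\Lc\phi(X_s)ds\longrightarrow\Lc\phi(x)\quad\text{as }t\downarrow0.
\]
This is (ii). In the remaining steps we assume only (ii), and we fix $x\in\Dc$.

Step 2. Let $\phi\in\Cc^2_c$ be nonnegative with support in $\R^d\setminus\Dc$. Then (ii) gives
\[
\int\phi(x+\rho(x,z))F(dz)=\Lc\phi(x)\le0.
\]
Countably many of the sets $\{\phi>0\}$ cover $\R^d\setminus\Dc$, so \eqref{ca} holds.

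Step 3. Let $u\in\Np(x)$. Take any $\phi\in\Cc^2_c$ with $\phi(x)=\max_\Dc\phi=0$ and $\nabla\phi(x)=u$, for example a cutoff of $\langle u,\cdot-x\rangle-\kappa\|\cdot-x\|^2$. The function $\phi_n:=(e^{n\phi}-1)/n$ has the same properties, and $D^2\phi_n(x)=D^2\phi(x)+nuu^\top$. By (ii),
\[
0\ge\Lc\phi_n(x)=\Lc\phi(x)+\frac n2\langle u,C(x)u\rangle+\int(\phi_n-\phi)(x+\rho(x,z))F(dz).
\]
Here $\phi_n-\phi\ge0$ and $C(x)$ is positive semi-definite. Letting $n\to\infty$ forces $\langle u,C(x)u\rangle=0$, which gives \eqref{cc}. On $\Dc$ we have $|\phi_n|\le1/n$, so $\phi_n-\phi\to|\phi|$ there. By \eqref{ca} and Fatou's lemma,
\[
\Lc\phi(x)+\int|\phi(x+\rho(x,z))|F(dz)\le0.
\]
Thus \eqref{cb} holds. The integral just written cancels the last term of \eqref{split}, which leaves
\begin{equation}\label{local}
\langle u,b(x)\rangle-\int\langle u,\rho(x,z)\rangle F(dz)+\frac12\Tr(C(x)D^2\phi(x))\le0.
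\end{equation}

Step 4. Step 3 proves \eqref{cc} at every point of $\Dc$, so Lemma \ref{curv} applies. Using in \eqref{local} the function given by Lemma \ref{curv}(2) and letting $\delta\downarrow0$, we obtain \eqref{cd}.

\medskip
\noindent\textbf{Part b.} We show that (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i). Let $\phi\in\Cc^2_c$ attain its maximum over $\Dc$ at $x$. Then $u:=\nabla\phi(x)\in\Np(x)$, and \eqref{split} holds by \eqref{cb}. The last term of \eqref{split} is nonpositive by \eqref{ca}. The sum of the other terms is nonpositive by Lemma \ref{curv}(1) and \eqref{cd}. This proves (ii), and (i) follows from Lemma \ref{exist}.
\end{proof}

\section{Formulation with the first order normal cone}\label{sec:cone}

In \cite[Theorem 2.2]{aj}, conditions \eqref{cond} are imposed for all $u$ in
\[
\Nc(x):=\big\{u\in\R^d:\ \langle u,y-x\rangle\le o(\|y-x\|)\text{ as }y\to x,\ y\in\Dc\big\}.
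\]
This cone contains $\Np(x)$, so those conditions are sufficient by Theorem \ref{main}. Condition \eqref{ca} does not involve $u$ and is necessary. We now determine what happens to the other three. Nothing in this section is needed for Theorem \ref{main}.

\begin{proposition}\label{frechet}
Under the assumptions of Theorem \ref{main}, let $\Dc$ be stochastically invariant. Then \eqref{cc} holds for all $x\in\Dc$ and $u\in\Nc(x)$. So do \eqref{cb} and \eqref{cd} if, in addition,
\begin{equation}\label{H3}\tag{$H_3$}
\int\|\rho(\cdot,z)\|F(dz)\text{ is finite on }\Dc\quad\text{and}\quad\int\rho(\cdot,z)F(dz)\text{ is continuous on }\Dc.
\end{equation}
\end{proposition}

\begin{proof}
Fix $x\in\Dc$ and $u\in\Nc(x)$. For $\eps>0$, let $y_\eps$ maximize $\phi_\eps(y):=-\|y-x-\eps u\|^2/(2\eps)$ over $\Dc$. The inequality $\phi_\eps(y_\eps)\ge\phi_\eps(x)$ reads
\[
\|y_\eps-x\|^2\le2\eps\langle u,y_\eps-x\rangle.
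\]
Hence $y_\eps\to x$ as $\eps\downarrow0$, and then $\|y_\eps-x\|=o(\eps)$ by the definition of $\Nc(x)$. The vectors
\[
u_\eps:=\nabla\phi_\eps(y_\eps)=u-(y_\eps-x)/\eps\in\Np(y_\eps)
\]
therefore converge to $u$. By Theorem \ref{main}, $C(y_\eps)u_\eps=0$, and \eqref{cc} follows.

Now assume \eqref{H3}. Then \eqref{cb} is clear, and $\bar b:=b-\int\rho(\cdot,z)F(dz)$ is continuous on $\Dc$. Let $(e^\eps_i)_{i\le d}$ be an orthonormal eigenbasis of $C(y_\eps)$, with eigenvalues $\lambda^\eps_1\ge\dots\ge\lambda^\eps_d\ge0$. Along a sequence $\eps\downarrow0$, it converges to an eigenbasis $(e_i)_{i\le d}$ of $C(x)$. Let $r$ be the rank of $C(x)$. By Weyl's inequality, $\lambda_i^\eps$ has a positive limit for $i\le r$, while $\lambda^\eps_i=O(\|y_\eps-x\|)=o(\eps)$ for $i>r$.

Set $M_\eps:=M(y_\eps,u_\eps)$, which converges to $M(x,u)$. Applying \eqref{direction} to $\phi_\eps$ at $y_\eps$ gives $\langle e^\eps_i,M_\eps e^\eps_i\rangle\le\lambda^\eps_i/\eps$ whenever $\lambda^\eps_i>0$. Together with \eqref{cd} at $(y_\eps,u_\eps)$ and \eqref{gamma}, this yields
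\[
2\langle u_\eps,\bar b(y_\eps)\rangle\le\Gamma(y_\eps,u_\eps)\le\sum_{i\le r}\langle e^\eps_i,M_\eps e^\eps_i\rangle+\sum_{i>r}\frac{\lambda^\eps_i}{\eps}\longrightarrow\Gamma(x,u).
\]
In the limit we get \eqref{cd} at $(x,u)$.
\end{proof}

Without \eqref{H3}, each of \eqref{cb} and \eqref{cd} can fail on $\Nc(x)$.

\begin{example}\label{ex}
Let $d=2$, $g(a):=|a|^{3/2}$ and $\Dc:=\{x\in\R^2:x_2\le g(x_1)\}$. Take $\sigma=0$ and $C=0$. Let $F$ be Lebesgue measure on a half-line of $\R^2$, which we identify with $(0,\infty)$, and set
\[
\rho(x,z):=\big(\xi,\ g(x_1+\xi)-g(x_1)\big),\quad\xi=\xi(x_1,z).
\]
We consider two choices:
\begin{enumerate}[(A)]
\item $\xi(a,z)=z^{-2/3}\mathbf 1_{\{z>1\}}$ and $b=0$;
\item $\xi(a,z)=-a\mathbf 1_{\{zg(a)<1\}}$ and $b=(0,\tfrac12)$.
\end{enumerate}

\emph{The assumptions hold.} In case (A), $\|\rho(x,z)\|^2\le4(1+|x_1|)\xi^2$ and $\int\xi^2F(dz)=3$, so \eqref{HC} follows by dominated convergence. In case (B), the integral in \eqref{HC} vanishes for $x_1=0$. For $x_1\neq0$ it equals $w^\top H(w)w/g(x_1)$, where $w=-(x_1,g(x_1))$. It is continuous because $\|w\|^2/g(x_1)=|x_1|^{1/2}+|x_1|^{3/2}$. In both cases, $\sup_z\|\rho(x,z)\|$ and $\int\|\rho(x,z)\|^2F(dz)$ are at most a constant times $1+\|x\|^{3/2}$. This gives \eqref{H1}, and \eqref{H0} with $q=2$. These coefficients also meet the stronger smoothness assumption of \cite{aj}.

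\emph{The set $\Dc$ is invariant.} Jumps preserve $x_2-g(x_1)$, so \eqref{ca} holds, and \eqref{cc} is trivial. Both cones reduce to $\{0\}$ at interior points. Since $g$ is $\Cc^1$, at a boundary point $x=(a,g(a))$ the cone $\Nc(x)$ is the half-line generated by $u=(-g'(a),1)$. For $a=0$ this vector is not a proximal normal, because $g(s)/s^2\to\infty$ as $s\to0$. So only $a\ne0$ has to be checked. By convexity of $g$,
\[
\langle u,\rho(x,z)\rangle=g(a+\xi)-g(a)-g'(a)\xi\ge0.
\]
In case (A), this is at most a constant (depending on $a$) times $\xi^2$, and $b=0$. In case (B), it equals $\frac12g(a)\mathbf 1_{\{zg(a)<1\}}$, whose integral is $\frac12=\langle u,b\rangle$. In both cases \eqref{cb} and \eqref{cd} hold, and $\Dc$ is invariant by Theorem \ref{main}.

\emph{The conditions fail at $x=0$ for $u=(0,1)\in\Nc(0)$.} In case (A),
\[
\int|\langle u,\rho(0,z)\rangle|F(dz)=\int_1^\infty\frac{dz}{z}=\infty,
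\]
which violates \eqref{cb}. In case (B), $\rho(0,\cdot)=0$, so the left-hand side of \eqref{cd} equals $\frac12>0$. In this case $\int\|\rho(\cdot,z)\|F(dz)$ is finite everywhere, so the continuity in \eqref{H3} cannot be dropped.
\end{example}

\appendix
\section{Technical lemmas}

The two lemmas below are standard and do not use \eqref{H2}. The first follows \cite[Lemma A.1]{sv} and \cite[Lemma 2.4]{aj}.

\begin{lemma}\label{cont}
Under \eqref{HC}, \eqref{H0} and \eqref{H1}, we have $\Lc\phi\in\Cc_0(\R^d)$ for every $\phi\in\Cc^2_c$.
\end{lemma}

\begin{proof}
The integral term of $\Lc\phi(y)$ is $\int\rho(y,z)^\top H_y(\rho(y,z))\rho(y,z)F(dz)$, where
\[
H_y(w):=\int_0^1(1-s)D^2\phi(y+sw)ds.
\]
As $y\to x$, $H_y\to H_x$ uniformly, because $D^2\phi$ is uniformly continuous. By \eqref{H1}, replacing $H_y$ with $H_x$ changes the integral by $o(1)$. Continuity of $\Lc\phi$ at $x$ then follows from \eqref{HC}.

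Suppose that $\phi$ is supported in $\{\|y\|\le R\}$. For $\|y\|>R+1$, Markov's inequality and \eqref{H0} give
\[
|\Lc\phi(y)|\le\|\phi\|_\infty F\big(\|\rho(y,\cdot)\|\ge\|y\|-R\big)\le\frac{\|\phi\|_\infty L(1+\|y\|^q)}{(\|y\|-R)^q\ln(\|y\|-R)},
\]
which tends to $0$ as $\|y\|\to\infty$.
\end{proof}

The second lemma uses the following two results, as does \cite{aj}.

\begin{itemize}
\item \cite[Theorem 4.5.4]{ek}. Let $E$ be a locally compact separable metric space, with one-point compactification $E\cup\{\Delta\}$. Let $A$ be a densely defined linear operator on $\Cc_0(E)$ such that $Af(x)\le0$ whenever $f(x)=\sup_Ef\ge0$. Set $f(\Delta)=Af(\Delta)=0$. Then, for every $x\in E$, there is a càdlàg process $X$ in $E\cup\{\Delta\}$ with $X_0=x$ such that $f(X_t)-\int_0^tAf(X_s)ds$ is a martingale for every $f$ in the domain of $A$.
\item \cite[Theorem 2.3]{kurtz}, in the case where all jumps are compensated. Suppose that $b$, $\sigma$ and $\int\|\rho(\cdot,z)\|^2F(dz)$ are locally bounded, and that $\Lc\phi$ is bounded for every $\phi\in\Cc^2_c$. Let $X$ be a càdlàg process in $\R^d$ with $X_0=x$ such that $\phi(X_t)-\int_0^t\Lc\phi(X_s)ds$ is a martingale for every $\phi\in\Cc^2_c$. Then \eqref{sde} has a weak solution with the same law as $X$.
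\end{itemize}

\begin{lemma}\label{exist}
Assume \eqref{HC}, \eqref{H0} and \eqref{H1}. If $\Lc$ satisfies the positive maximum principle on $\Dc$, then $\Dc$ is stochastically invariant.
\end{lemma}

\begin{proof}
If $\phi\in\Cc^2_c$ vanishes on $\Dc$, the maximum principle applied to $\pm\phi$ gives $\Lc\phi=0$ on $\Dc$. By this and Lemma \ref{cont}, $A(\phi|_\Dc):=(\Lc\phi)|_\Dc$ defines an operator on $\Cc_0(\Dc)$. Its domain is dense by the Stone--Weierstrass theorem. Given $x\in\Dc$, the first result above provides a process $X$ in $\Dc\cup\{\Delta\}$ starting at $x$. We set $\|\Delta\|:=\infty$ and show that $X$ is almost surely bounded on bounded time intervals.

Take $\chi\in\Cc^2_c$ with $0\le\chi\le1$, $\chi(y)=1$ for $\|y\|\le1$ and $\chi(y)=0$ for $\|y\|\ge2$. Set $\chi_n:=\chi(\cdot/n)$. By \eqref{H1} and Taylor's formula, there is a constant $c$ such that
\[
|\Lc\chi_n(y)|\le c\Big(\frac{1+\|y\|}{n}+\frac{1+\|y\|^2}{n^2}\Big)\quad\text{for all }y\in\R^d.
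\]
For $\|y\|>4n$, \eqref{H1} also gives $|\Lc\chi_n(y)|\le F(\|\rho(y,\cdot)\|\ge\|y\|/2)\le8L$. Hence the functions $\Lc\chi_n$ are uniformly bounded and tend to $0$ pointwise.

Let $\tau_n:=\inf\{t:\|X_t\|>2n\}$, a stopping time of the right-continuous filtration of $X$. By right-continuity of the paths, $\chi_n(X_{\tau_n})=0$ on $\{\tau_n<\infty\}$. For $T>0$ and $n\ge\|x\|$, optional stopping and dominated convergence give
\[
\P(\tau_n\le T)\le1-\E[\chi_n(X_{\tau_n\wedge T})]\le\E\int_0^T|\Lc\chi_n(X_s)|ds\longrightarrow0.
\]
So $X$ is almost surely a càdlàg process in $\Dc$. The second result above yields a weak solution of \eqref{sde} with the same law, and this solution stays in $\Dc$.
\end{proof}

\end{document}
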